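\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\newcommand{\stbox}[2]{\fbox{\parbox{4.4in}{\centering\textbf{#1}\\[1mm]#2}}}

\title[Monodromy, a beta integral, and Duflo's Theorem]{Monodromy, a Beta
Integral, and Duflo's Theorem for Arbitrary Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
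We give a short, self-contained proof of Duflo's theorem, with its explicit
formula, for every finite dimensional Lie algebra over a field of
characteristic zero. The monodromy of one ordinary differential equation gives
a change of variables, along adjoint orbits, that turns $e^xe^y$ into
$e^{x+y}$. Its Jacobian is governed by a matrix version of Cauchy's beta
integral, which we evaluate by integration by parts. The proof uses no
associators, graph expansions, knot invariants or structure theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary for experts}
Bar-Natan, Dancso and Scherich \cite{BDS} obtain Duflo's theorem from an
identity between ribbon 2-knots. Their argument takes as input a homomorphic
expansion for w-foams, whose existence is equivalent to the Kashiwara--Vergne
(KV) conjecture. What Duflo's theorem needs from KV is a change of variables
with a known Jacobian. The monodromy of a differential equation with three
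regular singular points supplies the change of variables. The Jacobian is the
hard part, and it is usually found through the pentagon equation.

Here we compute it directly. If the residue at infinity is held fixed, the
derivative of the monodromy is the single matrix
\[
  \frac1\pi\int_{-\infty}^{\infty}\Ad_{\Psi(t)}\,\frac{dt}{1+t^2},
\]
where $\Psi$ solves the equation. Wallis' recursion turns the determinant of
this matrix into an infinite product, and that product is one half of Euler's
product for $\sinh$. This is the source of the square root in Duflo's formula.

\subsection{Introduction for everyone}
Let $\g$ be a finite dimensional Lie algebra over a field $\K$ of
characteristic zero, and let $\sym\colon S(\g)\to U(\g)$ be the symmetrization
map. A linear form on $\g$ extends to a derivation of $S(\g)$, so a formal power
series $\psi$ on $\g$ acts on $S(\g)$ by a differential operator
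$\psi(\partial)$. Put
\[
  \D_\psi=\sym\circ\,\psi(\partial),\qquad
  j(x)=\det\frac{\sinh(\ad_x/2)}{\ad_x/2},\qquad \D=\D_{j^{1/2}} .
\]
\emph{Duflo's theorem} says that $\D$ restricts to an algebra isomorphism
$S(\g)^\g\to U(\g)^\g$ between the invariants of the adjoint action. This is the
combined content of Theorem~5.1, Proposition~5.2 and Section~5.1 of \cite{BDS},
and it is Theorem~\ref{thm:main} below.

The semisimple case goes back to Harish-Chandra \cite{HC}. Duflo \cite{Du}
proved the general case using the orbit method, and Kontsevich \cite{Ko1} gave a
proof through deformation quantization. Kashiwara and Vergne \cite{KV} proposed
to deduce the theorem by deforming the Campbell--Hausdorff series along adjoint
orbits. Their conjecture was proved by Alekseev and Meinrenken \cite{AM} using
Kontsevich's theory, and again by Alekseev and Torossian \cite{AT} using
Drinfeld associators \cite{Dr}. Associators also underlie Brochier's proof of
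the Duflo isomorphism \cite{Br}.

We follow the strategy of \cite{KV}, in the form with Jacobians introduced in
\cite{AT}. The closest earlier work is that of Alekseev, Enriquez and Torossian
\cite{AET}. Up to conventions, our change of variables is their solution for the
Knizhnik--Zamolodchikov associator, and our formula for its Jacobian is a
specialization of theirs. They obtain the formula from the pentagon equation,
identities for parenthesized braids, an acyclicity theorem for cyclic words, and
the theory of the gamma function of an associator. A second route starts from
the same differential equation: Alekseev and Naef \cite{AN} use it to prove
formality of the Goldman--Turaev Lie bialgebra, and Alekseev, Kawazumi, Kuno and
Naef \cite{AKKN1,AKKN2} show that formality implies KV.

The contribution of this paper is to replace these arguments by
Section~\ref{sec:jac}, which identifies the Jacobian with a determinant of
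periods. It is known that such determinants are products of gamma functions
\cite{Te,ST}, and that they can be studied by difference equations \cite{LS}.
Lemma~\ref{lem:beta} is an elementary instance, which we prove from scratch. In
the last section we compare two multiplicative maps to remove the odd part of a
series; comparisons of this kind appear in \cite{Ko1,Ko2}.

The argument is outlined in Figure~\ref{fig:sketch}. Besides calculus, it uses
the Poincar\'e--Birkhoff--Witt (PBW) theorem, the existence of a Lie group with
a given Lie algebra, the formula for the derivative of $\exp$, and Euler's
product for $\sinh$.

\begin{figure}[ht]
\centering
\begin{tabular}{c}
\stbox{Monodromy Statement}{$e^Xe^Y=e^{x+y}$, with $X$ conjugate to $x$ and $Y$
conjugate to $y$}\\[5mm]
$\Downarrow$\rlap{\quad\emph{beta integral}}\\[2mm]
\stbox{Jacobian Statement}{$\gamma(x)\gamma(y)\,dX\,dY=\gamma(x+y)\,dx\,dy$,
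where $\gamma(x)\gamma(-x)=j(x)$}\\[5mm]
$\Downarrow$\rlap{\quad\emph{change of variables}}\\[2mm]
\stbox{Product Statement}{$\D_\gamma(P)\D_\gamma(Q)=\D_\gamma(PQ)$ for invariant
$P$ and $Q$}\\[5mm]
$\Downarrow$\rlap{\quad\emph{the symmetry $x\mapsto -x$}}\\[2mm]
\fbox{\textbf{Duflo's theorem}}
\end{tabular}
\caption{The steps of the proof.}\label{fig:sketch}
\end{figure}

\section{Understanding the Monodromy Statement}\label{sec:mon}

Until Section~\ref{sec:general}, $\g$ is complex and \emph{unimodular}, meaning
that $\tr\ad_x=0$ for all $x$. Let $G$ be a connected complex Lie group with Lie
algebra $\g$, so that $\det\Ad_g=1$ for all $g\in G$. We use matrix notation in
$G$. The pair $(x,y)$ ranges over a sufficiently small ball around $0$ in
$\g\oplus\g$, and we write
\[
  s=x+y,\qquad \kappa=\frac1{2\pi i},\qquad w^{v}=\exp(v\log w)\quad(v\in\g).
\]

\subsection{The differential equation}
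Consider the equation
\begin{equation}\label{eq:ode}
  \Psi^{-1}d\Psi=\kappa\Bigl(\frac{x}{z-i}+\frac{y}{z+i}\Bigr)dz
\end{equation}
for a $G$-valued function $\Psi$ of a complex variable $z$. On a connected
domain, two solutions differ by a constant left factor. Continuation along a
loop therefore replaces $\Psi$ by $M\Psi$, where $M\in G$ is the
\emph{monodromy}. Traversing one loop and then another gives monodromy $M_1M_2$.
The behaviour at the three singular points is classical.

\begin{lem}\label{lem:local}
Let $(w,r)$ be one of $(z-i,\,x)$, $(z+i,\,y)$, $(1/z,\,-s)$. Let $\Psi$ be a
multivalued solution near $w=0$ that depends holomorphically on $(x,y)$. As
$w\to0$ with $\arg w$ bounded, $\Psi\,w^{-\kappa r}$ converges, uniformly in
$(x,y)$, to a holomorphic function $c(x,y)\in G$. The monodromy of $\Psi$ along
a positive loop around $w=0$ is $ce^rc^{-1}$.
\end{lem}

\begin{proof}
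The right side of \eqref{eq:ode} is $(\kappa r/w+\beta(w))\,dw$, with $\beta$
holomorphic at $w=0$. Since $r$ is small, $g=\Psi\,w^{-\kappa r}$ satisfies
\[
  g^{-1}dg=\Ad_{w^{\kappa r}}\beta(w)\,dw=O(|w|^{-1/2})\,dw
\]
for bounded $\arg w$. Integrating along rays and circular arcs, we see that the
values of $g$ on $|w|\le\varepsilon$ form a set of diameter
$O(\varepsilon^{1/2})$ in a left-invariant metric on $G$. Such a metric is
complete, so $g$ converges uniformly, and its limit $c$ is holomorphic. If $M$
is the monodromy, then $g(e^{2\pi i}w)=Mg(w)e^{-r}$. In the limit,
$c=Mce^{-r}$.
\end{proof}

\subsection{The monodromy statement}
Take the solution along the real axis that equals $1$ at $z=0$. By
Lemma~\ref{lem:local}, we may multiply it by a constant left factor, holomorphic
in $(x,y)$, to obtain a solution $\Psi$ with
\begin{equation}\label{eq:plus}
  \lim_{t\to+\infty}\Psi(t)\,t^{-\kappa s}=1 .
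\end{equation}
Let $\ell_+$ and $\ell_-$ be the positively oriented boundaries of the upper and
lower halves of the disc $|z|\le2$, both based at $z=2$. Let $M_\pm$ be the
monodromies of $\Psi$ along them.

The loop $\ell_+$ encircles $i$, the loop $\ell_-$ encircles $-i$, and $\ell_+$
followed by $\ell_-$ is homotopic to the positively oriented circle $|z|=2$.
Applying Lemma~\ref{lem:local} at $i$, $-i$ and $\infty$ gives
\[
  M_+=ae^xa^{-1},\qquad M_-=be^yb^{-1},\qquad M_+M_-=e^s .
\]
Here $a$ and $b$ are holomorphic in $(x,y)$. They equal $1$ at $(0,0)$, because
there $\Psi=1$. We have proved the following.

\begin{prop}[The monodromy statement]\label{prop:mon}
The map $F(x,y)=(X,Y)=(\Ad_ax,\,\Ad_by)$ satisfies $e^Xe^Y=e^{x+y}$. \qed
\end{prop}

We also need to read off $M_+$ from the real axis. Continuing $\Psi$ from the
positive to the negative axis along a large upper semicircle gives $M_+\Psi$,
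and adds $\pi i$ to $\log z$. The limit in Lemma~\ref{lem:local} is unchanged,
so $M_+\Psi(t)|t|^{-\kappa s}e^{-s/2}\to1$ as $t\to-\infty$. That is,
\begin{equation}\label{eq:minus}
  \lim_{t\to-\infty}\Psi(t)\,|t|^{-\kappa s}=M_+^{-1}e^{s/2}.
\end{equation}

\section{Understanding the Jacobian Statement}\label{sec:jac}

\subsection{A matrix beta integral}
For a traceless complex matrix $A$, put
\[
  E(A)=\prod_{k=1}^\infty\det\Bigl(1-\frac Ak\Bigr).
\]
The factors are $1+O(k^{-2})$, so $E$ is holomorphic. It is nonzero when the
operator norm $\|A\|$ is less than $1$.

\begin{lem}\label{lem:beta}
Let $A,B$ be traceless matrices with $\|A\|+\|B\|\le\frac12$. Let $R(t)$,
$t\in\R$, be a square matrix solution of
$R'=R\bigl(\frac A{t-i}+\frac B{t+i}\bigr)$ with $\det R(0)=1$. Then
\[
  \det\Bigl(\frac1\pi\int_{\R}R(t)\,\frac{dt}{1+t^2}\Bigr)
  =\frac{E(A)E(B)}{E(A+B)} .
\]
\end{lem}

\begin{proof}
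Put $C=A+B$, $p=1+it$ and $q=1-it$, so that $R'=iR\,(A/p-B/q)$. Gronwall's
inequality gives $R(t)=O(|t|^{1/2})$ as $|t|\to\infty$. Hence the integrals
\[
  K_{m,n}=\int_\R R\,p^{-m}q^{-n}\,dt
\]
converge for integers $m,n$ with $m+n\ge2$. For $m+n\ge1$, the derivative of
$R\,p^{-m}q^{-n}$ has integral zero. This fact and the identity $p+q=2$ give,
respectively,
\[
  K_{m+1,n}(m-A)=K_{m,n+1}(n-B),\qquad 2K_{m+1,n+1}=K_{m+1,n}+K_{m,n+1}.
\]
Multiply the second equation on the right by $m-A$, or by $n-B$, and use the
first. Taking $(m,n)=(k,k-1)$ in the former case and $(m,n)=(k,k)$ in the
latter, we get for $k\ge1$
\begin{align*}
  2K_{k+1,k}\,(k-A)&=K_{k,k}\,(2k-1-C),\\
  2K_{k+1,k+1}\,(k-B)&=K_{k+1,k}\,(2k-C).
\end{align*}
Let $\nu_k=\int_\R(1+t^2)^{-k}dt$. The case $A=B=0$, $R=1$ of these equations is
Wallis' recursion $2k\,\nu_{k+1}=(2k-1)\nu_k$. So the averages
$L_k=K_{k,k}/\nu_k$ satisfy
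\[
  \det L_k=\det L_{k+1}\cdot
  \frac{\det\bigl(1-\frac Ak\bigr)\det\bigl(1-\frac Bk\bigr)}
       {\det\bigl(1-\frac C{2k-1}\bigr)\det\bigl(1-\frac C{2k}\bigr)} .
\]
The matrix in the statement is $L_1$. Multiplying over all $k$, we are done once
we know that $L_k\to R(0)$.

Now $L_k$ is the average of $R$ for the probability measure
$\nu_k^{-1}(1+t^2)^{-k}dt$. For each $\varepsilon>0$,
\[
  \int_{|t|>\varepsilon}\frac{\|R(t)-R(0)\|}{(1+t^2)^{k}}\,dt
  =O\bigl((1+\varepsilon^2)^{-k}\bigr),
  \qquad\text{while}\qquad \nu_k\ge\varepsilon\,(1+\varepsilon^2/4)^{-k}.
\]
Since $R$ is continuous at $0$, it follows that $L_k\to R(0)$.
\end{proof}

\subsection{The Jacobian statement}
Define an $\Ad$-invariant holomorphic function on $\g$ by
\[
  \gamma(x)=E(-\kappa\ad_x)
  =\prod_{k=1}^\infty\det\Bigl(1+\frac{\ad_x}{2\pi ik}\Bigr).
\]
Euler's product $\frac{\sinh(u/2)}{u/2}=\prod_{k\ge1}
\bigl(1+\frac{u^2}{4\pi^2k^2}\bigr)$ shows that
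\begin{equation}\label{eq:euler}
  \gamma(x)\gamma(-x)=j(x).
\end{equation}

\begin{prop}[The Jacobian statement]\label{prop:jac}
The map $F$ of Proposition~\ref{prop:mon} satisfies
\[
  \det dF=\frac{\gamma(x+y)}{\gamma(x)\gamma(y)} .
\]
\end{prop}

\begin{proof}
Let $\xi\in\g$, and let $\delta$ denote the derivative with respect to $(x,y)$
in the direction $(\xi,-\xi)$, so that $\delta s=0$. Differentiating
\eqref{eq:ode} gives
\[
  \frac d{dt}\bigl(\delta\Psi\,\Psi^{-1}\bigr)
  =\kappa\Bigl(\frac1{t-i}-\frac1{t+i}\Bigr)\Ad_\Psi\xi
  =\frac{\Ad_\Psi\xi}{\pi(1+t^2)} .
\]
Since $\delta s=0$, multiplying $\Psi$ on the right by $|t|^{-\kappa s}$ does not
change $\delta\Psi\,\Psi^{-1}$. The limits \eqref{eq:plus} and \eqref{eq:minus}
are uniform limits of holomorphic functions, so they may be differentiated. They
show that $\delta\Psi\,\Psi^{-1}$ tends to $0$ at $+\infty$ and to
$-M_+^{-1}\delta M_+$ at $-\infty$. Therefore
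\[
  M_+^{-1}\delta M_+=L\xi,\qquad
  L=\frac1\pi\int_\R\Ad_{\Psi(t)}\,\frac{dt}{1+t^2}.
\]
Lemma~\ref{lem:beta}, with $R=\Ad_\Psi$, $A=\kappa\ad_x$ and $B=\kappa\ad_y$,
gives $\det L=\gamma(-x)\gamma(-y)/\gamma(-s)$.

We now compute the Jacobian of the map
\[
  (x,y)\longmapsto(e^X,\,e^Xe^Y)=(M_+,\,e^s)\in G\times G
\]
in two ways, using left translations to identify the tangent spaces of $G$ with
$\g$. The derivative of $\exp$ at $x$ is $(1-e^{-\ad_x})/\ad_x$, whose
determinant is $j(x)$ by unimodularity. The map $(g,h)\mapsto(g,gh)$ has
Jacobian $1$. So the first expression has Jacobian
$j(X)j(Y)\det dF=j(x)j(y)\det dF$.

For the second expression use the coordinates $(x,s)$, a change with Jacobian
$1$. The derivative is then block triangular, and its diagonal blocks are $L$
and the derivative of $\exp$ at $s$. Hence
\[
  j(x)j(y)\det dF=\frac{\gamma(-x)\gamma(-y)}{\gamma(-s)}\,j(s),
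\]
and \eqref{eq:euler} completes the proof.
\end{proof}

\section{Understanding the Product Statement}\label{sec:prod}

\subsection{Invariants as distributions}
For $P\in S(\g)$ and a holomorphic germ $\phi$ at $0\in\g$, let
$\langle P,\phi\rangle$ be the result of applying $P$ to $\phi$ as a constant
coefficient differential operator and evaluating at $0$. For $u\in U(\g)$ and a
germ $f$ at $1\in G$, define $\langle u,f\rangle$ in the same way, using
left-invariant differential operators. These numbers determine $u$, and they
obey the standard rules
\begin{equation}\label{eq:rules}
\begin{aligned}
  \langle\psi(\partial)P,\phi\rangle&=\langle P,\psi\phi\rangle, &\qquad
  \langle PQ,\phi\rangle&=\langle P\otimes Q,\phi(x+y)\rangle,\\
  \langle\sym P,f\rangle&=\langle P,f(e^x)\rangle, &
  \langle uu',f\rangle&=\langle u\otimes u',f(gh)\rangle .
\end{aligned}
\end{equation}
An invariant $P$ annihilates the derivative of any germ along any of the vector
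fields $x\mapsto[c,x]$, $c\in\g$. The next lemma is the mechanism behind the
method of \cite{KV}.

\begin{lem}\label{lem:change}
Let $H$ be a complex Lie group with unimodular Lie algebra $\h$, and let
$N\in S(\h)^\h$. Let $\Phi(v)=\Ad_{h(v)}v$, where $h$ is a holomorphic germ
$\h\to H$ with $h(0)=1$. Then every germ $\phi$ at $0\in\h$ satisfies
\[
  \langle N,\phi\rangle=\langle N,(\phi\circ\Phi)\det d\Phi\rangle .
\]
\end{lem}

\begin{proof}
Fix a constant volume form $dv$ on $\h$, and put
$N(\phi\,dv)=\langle N,\phi\rangle$. We must show that
$N(\Phi^*\omega)=N(\omega)$ for every form $\omega$ of top degree.

For $c\in\h$, the vector field $\zeta(v)=[c,v]$ preserves $dv$, by
unimodularity. Since $N$ is invariant, $N(\Lie_\zeta\omega)=0$ for all $\omega$,
where $\Lie$ is the Lie derivative. In top degree we have
$\Lie_{f\zeta}\,\omega=\Lie_\zeta(f\omega)$ for any function $f$. Expanding in a
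basis of $\h$, we conclude that $N(\Lie_\zeta\omega)=0$ for every vector field of
the form $\zeta(v)=[c(v),v]$ with $c$ holomorphic.

For $0\le\tau\le1$ put $h_\tau(v)=h(\tau v)$ and
$\Phi_\tau(v)=\Ad_{h_\tau(v)}v$. Each $\Phi_\tau$ is tangent to the identity at
$0$, hence invertible near $0$. With a dot for $d/d\tau$,
\[
  \dot\Phi_\tau=\zeta_\tau\circ\Phi_\tau,\qquad\text{where}\quad
  \zeta_\tau(v)=[c_\tau(v),v],\quad
  c_\tau=(\dot h_\tau h_\tau^{-1})\circ\Phi_\tau^{-1}.
\]
Define $\omega_\tau$ by $\Phi_\tau^*\omega_\tau=\Phi^*\omega$. Differentiating
gives $\dot\omega_\tau=-\Lie_{\zeta_\tau}\omega_\tau$, so $N(\omega_\tau)$ is
constant. Finally, $\omega_0=\Phi^*\omega$ and $\omega_1=\omega$.
\end{proof}

\subsection{The product statement}

\begin{prop}[The product statement]\label{prop:prod}
For $P,Q\in S(\g)^\g$ we have $\D_\gamma(P)\D_\gamma(Q)=\D_\gamma(PQ)$.
\end{prop}

\begin{proof}
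Apply Lemma~\ref{lem:change} with $H=G\times G$, $N=P\otimes Q$ and $\Phi=F$.
For every germ $f$ at $1\in G$,
\begin{align*}
  \langle\D_\gamma(P)\D_\gamma(Q),f\rangle
  &=\langle P\otimes Q,\ \gamma(x)\gamma(y)\,f(e^xe^y)\rangle\\
  &=\langle P\otimes Q,\ \gamma(X)\gamma(Y)\,f(e^Xe^Y)\det dF\rangle\\
  &=\langle P\otimes Q,\ \gamma(x+y)\,f(e^{x+y})\rangle
   =\langle\D_\gamma(PQ),f\rangle .
\end{align*}
The first and last equalities are \eqref{eq:rules}, and the second is the lemma.
The third combines Propositions~\ref{prop:mon} and~\ref{prop:jac} with the
invariance of $\gamma$.
\end{proof}

\section{The Duflo Isomorphism}\label{sec:duflo}

Bijectivity is easy, for any $\g$ over any $\K$ of characteristic zero.

\begin{lem}\label{lem:bij}
If $\psi$ is an invariant formal power series on $\g$ with $\psi(0)=1$, then
$\D_\psi$ restricts to a linear bijection $S(\g)^\g\to U(\g)^\g$, and
$\D_\psi(1)=1$.
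\end{lem}

\begin{proof}
The operator $\psi(\partial)$ is a map of $\g$-modules with inverse
$(1/\psi)(\partial)$. By the PBW theorem, $\sym$ is an isomorphism of
$\g$-modules. Both maps send $1$ to $1$.
\end{proof}

\subsection{Recovering the explicit formula}
So far we have an algebra isomorphism with $\gamma$ in place of $j^{1/2}$. The
logarithms of these two functions differ by an odd series, which we now remove.

\begin{prop}\label{prop:unimod}
If $\g$ is complex and unimodular, then $\D$ is multiplicative on $S(\g)^\g$.
\end{prop}

\begin{proof}
Put $\eta(x)=\frac12\log\bigl(\gamma(x)/\gamma(-x)\bigr)$. For $\lambda\in\C$,
let $T_\lambda\colon S(\g)^\g\to U(\g)^\g$ be the bijection $\D_\psi$ with
$\psi=j^{1/2}e^{\lambda\eta}$. By \eqref{eq:euler}, the values $\lambda=\pm1$
give $\psi(x)=\gamma(\pm x)$. Thus $T_1$ is multiplicative, by
Proposition~\ref{prop:prod}.

The map $x\mapsto-x$ extends to an automorphism $\sigma$ of $S(\g)$ and to an
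anti-automorphism $\sigma'$ of $U(\g)$, and $\sigma'\circ\sym=\sym\circ\,\sigma$.
Hence $T_{-1}=\sigma'\,T_1\,\sigma$. Since $U(\g)^\g$ is commutative, $T_{-1}$ is
multiplicative too.

It follows that $T_{-1}^{-1}T_1=e^{2\eta}(\partial)$ is an algebra automorphism
of $S(\g)^\g$. So $T_{2n+1}=T_1\circ\bigl(e^{2\eta}(\partial)\bigr)^n$ is
multiplicative for all $n\ge0$. For fixed $P,Q\in S(\g)^\g$, the expression
\[
  T_\lambda(PQ)-T_\lambda(P)\,T_\lambda(Q)
\]
is a polynomial in $\lambda$, because $\eta(\partial)$ lowers degree. It vanishes
at infinitely many points, hence at $\lambda=0$, and $T_0=\D$.
\end{proof}

\subsection{Arbitrary Lie algebras}\label{sec:general}
Two standard reductions finish the proof.

\begin{thm}[Duflo]\label{thm:main}
Let $\g$ be a finite dimensional Lie algebra over a field $\K$ of characteristic
zero. Then $\D=\sym\circ\,j^{1/2}(\partial)$ restricts to an algebra isomorphism
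$S(\g)^\g\to U(\g)^\g$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:bij}, we only need $\D(PQ)=\D(P)\D(Q)$ for
$P,Q\in S(\g)^\g$. Choose a basis $e_1,\dots,e_d$ of $\g$. The structure
constants and the coefficients of $P$ and $Q$ lie in a finitely generated
subfield of $\K$, and this subfield embeds in $\C$. Extension of scalars affects
neither invariance nor the identity to be proved. So we may assume $\K=\C$.

Let $\chi(x)=\tr\ad_x$ and $\g_0=\ker\chi$, so that $[\g,\g]\subset\g_0$. Write
$\partial_k=\partial/\partial e_k$, acting on $S(\g)$. Invariance of $P$ means
that $\sum_l[e_k,e_l]\,\partial_lP=0$ for each $k$. Apply $\partial_k$ and sum
over $k$:
\[
  0=\sum_{k,l}[e_k,e_l]\,\partial_k\partial_lP-\sum_l\chi(e_l)\,\partial_lP .
\]
The first sum vanishes by antisymmetry. Hence $\chi(\partial)P=0$, which says
that $P\in S(\g_0)$. Likewise $Q\in S(\g_0)$.

Each $\ad_x$ maps $\g$ into $\g_0$, so its positive powers have the same trace on
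$\g$ as on $\g_0$. Therefore $\g_0$ is unimodular, and the function $j$ of $\g$
restricts to the function $j$ of $\g_0$. The Duflo maps of $\g$ and $\g_0$ thus
agree on $S(\g_0)$, and Proposition~\ref{prop:unimod}, applied to $\g_0$, gives
$\D(PQ)=\D(P)\D(Q)$.
\end{proof}

\end{document}
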